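\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\angles}[1]{\langle#1\rangle}
\newcommand{\newword}[1]{\textsl{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\arccosh}{arccosh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
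\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ideal billiards and the finiteness conjecture]{Ideal billiards, flipped interval exchanges,\\ and the finiteness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supremum of the mean free paths of the periodic billiard trajectories in an ideal hyperbolic $m$-gon is attained precisely when the reflections in the walls satisfy the Lagarias-Wang finiteness conjecture. We determine the form of the maximizing trajectories of every such table. Their bounce sequences are the itineraries of an explicit map of the circle, which flips $m$ arcs and then rotates by a half turn. Conversely, every map of this kind whose arcs are shorter than a half circle comes from some table.

We deduce that the finiteness conjecture holds for all ideal triangles and quadrilaterals, and for almost all ideal $m$-gons. For each $m\ge5$ it has counterexamples, and they form a set of Hausdorff codimension exactly one in moduli space. Every totally irrational point of the Rauzy gasket yields a hexagonal counterexample, whose maximizing sequences are not recodings of sturmian ones. For the unimodular tables introduced by Panti we show that the maximizing trajectory can be unique and of arbitrarily large period; whether one of these tables is a counterexample remains open.
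\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 37D40; 15A60; 37E05.}

\maketitle

\section{Introduction}

The mean free path of a periodic billiard trajectory is its length divided by its number of bounces. In an ideal hyperbolic polygon $D$ this quantity can be arbitrarily small, because of the cusps, but it has a finite supremum $M$. In~\cite{panti} Panti studied the \newword{unimodular} tables, a countable family of ideal polygons whose vertices are pythagorean triples. He expressed the H\"older exponent of their Minkowski functions in terms of $M$, and identified $M$ with twice the logarithm of the joint spectral radius of the reflections in the walls. Thus a periodic trajectory attains $M$ exactly when these reflections satisfy the finiteness conjecture of Lagarias and Wang~\cite{lagariaswang}. This was so in each of his examples, and he asked whether it is so for all unimodular tables.

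Behind this question lie two general ones: what the sequences attaining a joint spectral radius look like, and how often they are periodic. The finiteness conjecture was disproved by Bousch and Mairesse~\cite{bouschmairesse}. Their counterexamples, like those in~\cite{hmst}, \cite{jenkinsonpollicott}, are pairs of $2\times2$ matrices with sturmian maximizing sequences; see~\cite{oregonreyes} for isometries of the hyperbolic plane. Maesumi conjectured that counterexamples form a nullset~\cite{maesumi}, \cite[\S5]{bochilaskawiec}, and Morris and Sidorov~\cite{morrissidorov} proved that they have Hausdorff dimension zero in certain one-parameter families of pairs. Further classes of pairs are treated in~\cite{pantisclosa}, \cite{laskawiec}.

Here we answer both general questions for ideal polygons with any number of walls. Given a probability vector $x=(x_0,\ldots,x_{m-1})$, cut $\Rbb/\Zbb$ into consecutive arcs of lengths $x_0,\ldots,x_{m-1}$. Let $T_x$ be the map that flips each arc in place and then rotates the circle by $1/2$. We prove the following.
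\begin{itemize}
\item In every ideal $m$-gon, the bounce sequences carrying the maximal mean free path form the coding of $T_x$, for some $x$ (Theorem~\ref{structure}). Every $x$ with entries in $(0,1/2)$ gives maximizing sequences for some table (Theorem~\ref{realization}).
\item The finiteness conjecture holds for all ideal triangles and quadrilaterals. For $m\ge5$, the ideal $m$-gons violating it form an uncountable set of Hausdorff dimension $m-4$ in the $(m-3)$-dimensional moduli space (Theorem~\ref{dimension}). In particular, it holds for almost every table.
\item Each totally irrational point of the Rauzy gasket gives an ideal hexagon violating the conjecture, in which three walls are hit with rationally independent frequencies (Theorem~\ref{gasket}).
\item For every $j\ge2$ there is a unimodular table with a unique maximizing trajectory, of minimal period $2j$ (Theorem~\ref{unimodular}).
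\end{itemize}

The maps $T_x$ are interval exchanges with flips~\cite{nogueira}, and are known from a euclidean problem. For three arcs they describe the trajectories through circumcenters in triangle tiling billiards~\cite{bdfi}, \cite{hubertparis}, which are tied to Novikov's problem on plane sections of periodic surfaces~\cite{dhs}. To our knowledge they have not been related to joint spectral radii before.

Our starting point is that maximizing trajectories constrain each other's position. This is an old principle, which underlies Aubry-Mather theory and Thurston's maximally stretched laminations~\cite{thurston}. For $2\times2$ matrices the closest precedent is the work of Bochi and Rams~\cite{bochirams}, who derive a cross-ratio inequality from extremal norms, prove zero entropy under a nonoverlapping condition, and suggest linear complexity as a possible strengthening. Interval exchanges without flips appear in a related extremal problem for continuants~\cite{dez}. The special feature of billiards is time reversal. It turns the cross-ratio inequality into the statement that any two maximizing geodesics \emph{meet}, and this leaves no freedom other than the frequencies of the walls.

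After fixing notation in~\S\ref{prelim}, we prove this statement in~\S\ref{crossing}, together with an inequality that tells which pairs of walls can be hit in succession. The maps $T_x$ enter in~\S\ref{flipped}, and the counterexamples are built in~\S\ref{counter}. In~\S\ref{generic} we show that, for every $n$, a counterexample makes two out of polynomially many analytic functions exponentially close. Shrinking one wall at a time shows that these functions are uniformly distinct, and the dimension bound follows. The final~\S\ref{arith} concerns unimodular tables.

We do not settle Panti's question for unimodular tables. Our results show that a positive answer must use arithmetic, since it fails for general ideal polygons. They also show that it cannot come with a bound on the period, unlike the theorem of Panti and Sclosa for pairs in $\SL_2\Zbb_{\ge0}$~\cite{pantisclosa}.

\section{Notation and preliminaries}\label{prelim}

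A \newword{table} is an ideal polygon $D$ in the Poincar\'e disk, with walls $l_0,\ldots,l_{m-1}$ in counterclockwise order and $m\ge3$. We assume that the origin is interior to $D$, and write $I_a$ for the closed arc of $S^1$ lying beyond $l_a$. The space $\Pcal_m$ of tables, up to orientation-preserving isometries respecting the labels, is a connected real-analytic manifold of dimension $m-3$. Coordinates on it are obtained by fixing three vertices.

We identify $S^1$ with $\PP^1\Rbb$, and let real matrices of determinant $\pm1$ act on the disk, via the Cayley transform. The action is denoted by a star and the euclidean norm by $\norm{\cdot}_2$, so that $d(0,A*0)=2\log\norm{A}_2$. We put $[u,v]=\abs{\det(u,v)}$. The reflection in $l_a$ is given by a matrix $A_a$ of trace $0$ and determinant $-1$, whose eigenlines are the endpoints of $l_a$. For $a\ne b$ let
\[
g_{ab}=\tfrac12\abs{\tr A_aA_b}=\cosh d(l_a,l_b),\qquad g=\max_{a\ne b}g_{ab}.
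\]
Thus $g_{ab}=1$ precisely when the two walls are adjacent.

Let $\rho$ be the joint spectral radius of $A_0,\ldots,A_{m-1}$, and let $M=2\log\rho$. The periodic trajectory with bounces $a_0\ldots a_{n-1}$ has length twice the logarithm of the spectral radius of $A_{a_0}\cdots A_{a_{n-1}}$. By the Berger-Wang theorem~\cite{bergerwang}, $M$ is the supremum of the periodic mean free paths; see~\cite[\S10]{panti}. In particular $\rho>1$ and $M\ge\arccosh g$. We call $D$ \newword{exceptional} if this supremum is not attained, that is, if the finiteness conjecture fails for $D$. The exceptional tables form a subset $\Ecal_m$ of $\Pcal_m$.

The reflections have no common eigenline. Hence there is an \newword{extremal norm} on $\Rbb^2$, namely a norm $\norm{\cdot}$ whose operator norm satisfies $\norm{A_a}\le\rho$ for all $a$~\cite[Chapter~2]{jungers}. We fix one.

Let $S$ be the shift on $\set{0,\ldots,m-1}^\Zbb$, and write $P_n(\abf)=A_{a_0}\cdots A_{a_{n-1}}$. For an $S$-invariant probability $\mu$ we set
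\[
\lambda(\mu)=\lim_{n\to\infty}\frac2n\int\log\norm{P_n}\,d\mu=\inf_n\frac2n\int\log\norm{P_n}\,d\mu\le M.
\]
Both the limit and the infimum are unchanged if another operator norm is used. On a periodic trajectory, $\lambda$ is the mean free path. The measure $\mu$ is \newword{maximizing} if $\lambda(\mu)=M$. This happens precisely when $\mu$ is carried by the compact invariant set of sequences such that
\begin{equation}\label{tight}
\norm{P_n(S^i\abf)}=\rho^n\quad\text{for all $n\ge1$ and $i\in\Zbb$}.
\end{equation}
This set is nonempty: for each $n$ some product of $n$ reflections has norm $\rho^n$, and all its subproducts then have maximal norm too.

The \newword{reversal} $\bar\abf$ of $\abf$ is defined by $\bar a_i=a_{-1-i}$. Reversing a product of reflections inverts it, and so preserves its euclidean norm. Therefore reversal preserves $\lambda$. A measure invariant under reversal is \newword{symmetric}.

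\begin{definition}
The \newword{Mather set} $X$ of $D$ is the closure of the union of the supports of the maximizing measures (compare~\cite{morrismather}). The \newword{frequency vector} of $\mu$ has entries $\mu\set{a_0=a}$. We write $O(D)$ for the set of frequency vectors of the maximizing measures.
\end{definition}

A countable convex combination shows that $X$ is the support of a single symmetric maximizing measure. Every point of $X$ satisfies~\eqref{tight}, so $D$ is exceptional if and only if $X$ contains no periodic sequence. The set $O(D)$ is nonempty and convex. Moreover, $\lambda$ is upper semicontinuous in $(\mu,D)$, being an infimum of continuous functions, and $M$ is lower semicontinuous, being a supremum. Hence $D\mapsto O(D)$ has closed graph.

The letters $C$ and $c$ denote positive constants which may change from line to line, except where $c$ is the label of a wall.

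\section{Maximizing geodesics meet}\label{crossing}

\begin{lemma}\label{vectors}
To each $\abf\in X$ we can attach a nonzero vector $p(\abf)\in\Rbb^2$, defined up to sign and depending continuously on $\abf$, so that:
\begin{itemize}
\item[(i)] $A_{a_0}p(S\abf)=\pm\rho\,p(\abf)$, and the line $\xi(\abf)$ spanned by $p(\abf)$ is an interior point of $I_{a_0}$;
\item[(ii)] $[p(\abf),p(\bar\abf)]=1$;
\item[(iii)] $[p(\abf),p(\bbf)]\le1$ for all $\abf,\bbf\in X$.
\end{itemize}
\end{lemma}
\begin{proof}
By~\eqref{tight}, $P_n(\abf)$ maps the euclidean unit disk to an ellipse with axes of order $\rho^n$ and $\rho^{-n}$. The major axes for $n$ and $n+1$ therefore make an angle $O(\rho^{-2n})$. They converge uniformly to a line $\xi(\abf)$, and
\begin{equation}\label{near}
\text{$P_n(\abf)v$ is at distance $O(\rho^{-n}\norm v)$ from $\xi(\abf)$.}
\end{equation}
Let $u(\abf)$ span $\xi(\abf)$ and have extremal norm $1$. Choose unit vectors $v_n$ with $\norm{P_n(\abf)v_n}=\rho^n$. Then $w_n=\rho^{1-n}P_{n-1}(S\abf)v_n$ has norm $1$, and $A_{a_0}w_n$ has norm $\rho$. Passing to a limit and using~\eqref{near} we get the first of the identities
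\begin{equation}\label{equiv}
A_{a_0}u(S\abf)=\pm\rho\,u(\abf),\qquad
A_{a_0}u(\overline{S\abf})=\pm\rho^{-1}u(\bar\abf).
\end{equation}
The second is the first applied to $\overline{S\abf}=S^{-1}\bar\abf$.

Consecutive letters of $\abf$ are distinct, so the points $P_n(\abf)*0$ lie beyond $l_{a_0}$. They converge to $\xi(\abf)$, which thus belongs to $I_{a_0}$. It is not an endpoint, because $A_{a_0}$ has eigenvalues $\pm1$ while $\norm{A_{a_0}u(\abf)}=\rho^{-1}$.

By~\eqref{equiv}, the function $k(\abf)=[u(\abf),u(\bar\abf)]$ is invariant under shift and reversal. It never vanishes. Indeed, $P_n(\bar\abf)^{-1}=A_{a_{-n}}\cdots A_{a_{-1}}$ has norm $\rho^n$ and contracts $\xi(\bar\abf)$ by the factor $\rho^{-n}$. If $\xi(\abf)=\xi(\bar\abf)$, then~\eqref{near} shows that $A_{a_{-n}}\cdots A_{a_{n-1}}$ is bounded, against~\eqref{tight}.

Suppose that $S^n\abf\to\abf$ along a sequence of positive times. The matrix $\rho^{-n}P_n(\abf)$ sends $u(S^n\abf)$ to $\pm u(\abf)$, and $u(\overline{S^n\abf})$ to $\pm\rho^{-2n}u(\bar\abf)$. Up to sign, it converges along these times to the projection onto $\xi(\abf)$ with kernel $\xi(\bar\abf)$. This projection therefore has norm $1$, which means that
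\[
[v,u(\bar\abf)]\le k(\abf)\norm v\quad\text{for every $v$}.
\]
By Poincar\'e recurrence such points $\abf$ are dense in $X$, so the inequality holds on all of $X$. Replacing $\abf$ with $\bar\abf$ gives $[u(\abf),u(\bbf)]\le k(\abf)$, and by symmetry the same quantity is at most $k(\bbf)$. The vectors $p=k^{-1/2}u$ have the required properties.
\end{proof}

The geodesic from $\xi(\bar\abf)$ to $\xi(\abf)$ is the one the ball follows between the walls $l_{a_{-1}}$ and $l_{a_0}$. We call \newword{chord} of $\abf$ the closed euclidean segment with the same endpoints.

\begin{lemma}\label{chords}
The chords of any two points of $X$ have a point in common.
\end{lemma}
\begin{proof}
Otherwise their endpoints are four distinct lines, spanned by vectors $p_1,p_2,p_3,p_4$ as in Lemma~\ref{vectors} and numbered in cyclic order, with $[p_1,p_2]=[p_3,p_4]=1$. Ptolemy's identity gives
\[
[p_1,p_3][p_2,p_4]=[p_1,p_2][p_3,p_4]+[p_2,p_3][p_1,p_4]>1,
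\]
which contradicts Lemma~\ref{vectors}(iii).
\end{proof}

The same vectors show that a maximizing trajectory travels only between walls at almost maximal distance.

\begin{lemma}\label{edges}
If the word $ab$ occurs in $X$, then
\[
g_{ab}\ge\sinh M-1\ge\sqrt{g^2-1}-1.
\]
In particular, if $m\ge4$ then $l_a$ and $l_b$ are not adjacent.
\end{lemma}
\begin{proof}
Take $\abf\in X$ with $a_{-1}=a$ and $a_0=b$. In the basis $p(\abf),p(\bar\abf)$ write
\[
A_b=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
A_a=\begin{pmatrix}\alpha'&\beta'\\ \gamma'&-\alpha'\end{pmatrix}.
\]
We have $A_bp(\abf)=\pm\rho^{-1}p(S\abf)$ and $A_ap(\bar\abf)=\pm\rho^{-1}p(S\bar\abf)$. By Lemma~\ref{vectors}, the entries $\alpha,\gamma,\alpha',\beta'$ have absolute value at most $\rho^{-1}$. Since $\beta\gamma=1-\alpha^2$ and $\beta'\gamma'=1-\alpha'^2$, we get $\abs\beta,\abs{\gamma'}\ge\rho-\rho^{-1}$, and $\beta\gamma'$ has the same sign as $\beta'\gamma$. Thus
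\[
2g_{ab}=\abs{2\alpha\alpha'+\beta\gamma'+\beta'\gamma}
\ge(\rho-\rho^{-1})^2-2\rho^{-2}=2\sinh M-2.
\]

In an ideal quadrilateral $(g_{02}-1)(g_{13}-1)=4$. If $m\ge4$ we apply this to four vertices of $D$, and consider walls of $D$ lying on or beyond two opposite sides. We obtain $g\ge3$, whence $g_{ab}\ge\sqrt8-1>1$.
\end{proof}

\section{Flipped interval exchanges}\label{flipped}

Let $\Delta$ be the simplex of probability vectors in $\Rbb^m$, with the maximum norm $\abs\cdot$.

\begin{definition}
For $x\in\Delta$, let $e_a=x_0+\cdots+x_{a-1}$ and $J_a=[e_a,e_{a+1})$. Define $T_x:\Rbb/\Zbb\to\Rbb/\Zbb$ by
\[
T_x(s)=e_a+e_{a+1}+\tfrac12-s\quad\text{for $s\in J_a$}.
\]
Up to finitely many points this is a bijection preserving Lebesgue measure. The \newword{itinerary} of $s$ records the arcs $J_a$ visited by its orbit. We let $\mu_x$ be the law of the two-sided itinerary of a uniformly distributed point, and $X_x$ its support. A \newword{periodic interval} is a nondegenerate interval fixed pointwise by a power of $T_x$.
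\end{definition}

The measure $\mu_x$ has frequency vector $x$. The first $n$ letters of the itinerary change at no more than $mn$ points, so at most $mn$ words of length $n$ occur in $X_x$.

\begin{theorem}\label{structure}
Let $D$ be any table. A symmetric maximizing measure with frequency vector $x$ equals $\mu_x$. Hence the symmetric maximizing measures are the $\mu_x$ with $x\in O(D)$, and $X=X_x$ for some $x\in O(D)$.
\end{theorem}
\begin{proof}
Call the measure $\mu$. Let $\nu$ be the law of $\xi(\abf)$, and $\pi$ that of $(\xi(\abf),\xi(\bar\abf))$. By Lemma~\ref{vectors}(i), $\nu$ gives mass $0$ to the vertices and mass $x_a$ to $I_a$. Let $Q:\Rbb/\Zbb\to S^1$ be the quantile function of $\nu$, computed counterclockwise from the first endpoint of $I_0$. It is weakly monotone, sends Lebesgue measure to $\nu$, and sends the interior of $J_a$ into $I_a$.

We claim that $\pi$ is the law of $(Q(s),Q(s+1/2))$. Let $K$ be an arc of $S^1$, with or without endpoints, and $K'$ its complement. A chord with both ends in $K$ is disjoint from one with both ends in $K'$. By Lemma~\ref{chords}, one of $\pi(K\times K)$ and $\pi(K'\times K')$ vanishes. As $\pi$ is invariant under the exchange of coordinates, their difference is $\nu(K)-\nu(K')$. Therefore
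\[
\pi(K\times K)=\max\set{2\nu(K)-1,0}.
\]
The law of $(Q(s),Q(s+1/2))$ has the same invariance, and satisfies the same formula because $Q^{-1}K$ is an arc of length $\nu(K)$. By inclusion and exclusion, the masses of the squares $K\times K$ determine those of all products of two disjoint arcs. This proves the claim.

Now fix $a$ with $x_a>0$. On $\set{a_0=a}$ we have $A_a*\xi(\abf)=\xi(S\abf)$. By shift invariance, the law of $\xi(S\abf)$ on $\set{a_0=a}$ is that of $\xi(\abf)$ on $\set{a_{-1}=a}$. By symmetry this is the law of $\xi(\bar\abf)$ on $\set{a_0=a}$, and by the claim it is that of $Q(s+1/2)$ on $J_a$. Thus the two functions
\[
s\mapsto A_a*Q(s),\qquad s\mapsto Q(T_xs)
\]
have the same law on $J_a$. This law is carried by the arc $S^1\setminus I_a$, and both functions move monotonically clockwise in that arc. So they agree almost everywhere.

Let $B:S^1\to S^1$ act as $A_a$ on each $I_a$. We have shown that $B\circ Q=Q\circ T_x$ almost everywhere, and we also have $B\circ\xi=\xi\circ S$. Hence, under both $\mu$ and $\mu_x$, the sequence $a_0a_1\ldots$ is distributed as the $B$-itinerary of a point of law $\nu$. By shift invariance, $\mu=\mu_x$. The remaining statements follow because symmetrizing a measure does not change its frequency vector.
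\end{proof}

\begin{example}\label{regular}
If $D$ is regular, then the convex set $O(D)$ is invariant under cyclic permutations and contains $x=(1/m,\ldots,1/m)$. For even $m$, the itineraries of $T_x$ alternate between opposite walls; the case $m=4$ is the last example in~\cite{panti}. For odd $m$ they advance by $(m+1)/2$ walls at every bounce, or by $(m-1)/2$ at every bounce, so the star-shaped trajectory of period $m$ is maximizing. All ideal triangles are regular, hence $\Ecal_3=\emptyset$. Lemma~\ref{edges} gives $\Ecal_4=\emptyset$.
\end{example}

We next examine how $\mu_x$ depends on $x$. For a function $f$ on a subshift, $\var_nf$ denotes the supremum of $\abs{f(\abf)-f(\bbf)}$ over pairs with $a_i=b_i$ for $0\le i<n$.

\begin{lemma}\label{parameters}
The following statements hold.
\begin{itemize}
\item[(i)] Let $\theta<1$, and let $f:X_x\cup X_y\to\Cbb$ satisfy $\var_nf\le K\theta^n$ for all $n\ge0$. Then $\abs{\int f\,d\mu_x-\int f\,d\mu_y}\le CK\abs{x-y}$, with $C$ depending only on $m$ and $\theta$.
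\item[(ii)] There is a constant $C_m$ with the following property. Cut $\Delta$ into relatively open convex cells, the \newword{$n$-cells}, by all hyperplanes $\sum k_ax_a=k$ with integer coefficients of absolute value at most $C_mn$. Then the $\mu_x$-measure of any word of length at most $n$ is affine in $x$ on each closed $n$-cell. If $y$ is in the closure of the $n$-cell of $x$, then every such word occurring in $X_y$ occurs in $X_x$.
\item[(iii)] $X_x$ contains a periodic sequence if and only if $T_x$ has a periodic interval. This is the case when $x\in\Qbb^m$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that the forward itineraries of $s$ under $T_x$ and $T_y$ first differ at time $n$. The two $n$th iterates are within $2mn\abs{x-y}$ of each other, so $T_x^ns$ is within $m(2n+1)\abs{x-y}$ of some $e_a$. These $s$ form a set of measure at most $C(n+1)\abs{x-y}$. We multiply by $K\theta^n$ and sum over $n$.

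(ii) The condition that the itinerary of $s$ begin with a given word of length at most $n$ says that $s$ lies in an intersection of arcs. The endpoints of these arcs have the form $\sum k_ax_a+k/2$, with integer coefficients of size $O(n)$ depending only on the word. If $C_m$ is large, the integer parts of these numbers and their order modulo $1$ are constant on each $n$-cell. The measure of the intersection is then affine on the cell, and by~(i) on its closure. A nonnegative affine function vanishing at a point of a relatively open cell vanishes identically, which gives the last assertion.

(iii) The ``if'' part is clear. When $x$ has common denominator $q$, the map $T_x$ permutes isometrically $2q$ equal open arcs, so it has periodic intervals. Let then $x\notin\Qbb^m$, and assume that all powers of a word $w$, of even length $n$, occur in $X_x$. On the points whose itinerary begins with $w$, the map $T_x^n$ is the translation by a fixed $t$. If $t$ were irrational, the successive translates of any point would leave the proper arc $J_{w_0}$ in bounded time, and a high power of $w$ would not occur. So $qt\in\Zbb$ for some $q\ge1$, and any interval with itinerary beginning with $w^q$ is periodic.
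\end{proof}

\begin{lemma}\label{hull}
Let $x\in O(D)$, and suppose that $O(D)$ lies in the smallest rational affine subspace containing $x$. Then $X=X_x$. If moreover $T_x$ has no periodic interval, then $D$ is exceptional.
\end{lemma}
\begin{proof}
Write $X=X_y$ with $y\in O(D)$, and let $z=(1-\varepsilon)x+\varepsilon y$. By Theorem~\ref{structure}, $\mu_z=(1-\varepsilon)\mu_x+\varepsilon\mu_y$, so $X_z=X$. Every rational hyperplane through $x$ contains $y$. Hence, given $n$, the point $z$ is in the $n$-cell of $x$ for small $\varepsilon>0$. By Lemma~\ref{parameters}(ii) all words of $X$ occur in $X_x$. Thus $X=X_x$, and Lemma~\ref{parameters}(iii) gives the second statement.
\end{proof}

\section{Exceptional tables}\label{counter}

We first prove a converse to Theorem~\ref{structure}. Note that inserting zero entries in $x$ does not change $T_x$.

\begin{theorem}\label{realization}
Let $x\in\Rbb^k$ be a probability vector with entries in $(0,1/2)$. There is an ideal $2k$-gon whose Mather set involves only the even walls and for which, after renumbering these walls $0,\ldots,k-1$, the measure $\mu_x$ is maximizing.
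\end{theorem}
\begin{proof}
Necessarily $k\ge3$. Let $\zeta_0,\ldots,\zeta_{k-1}$ be the $k$th roots of unity, and let $H$ be the closed euclidean ball of radius $R$ in $\set{h\in\Rbb^k:\sum h_a=0}$. We will choose first $R$, and then a large $r$. For $h\in H$, let $l_a$ be the geodesic perpendicular to the ray from $0$ to $\zeta_a$, at distance $d_a=(r+h_a)/2$ from $0$. Joining the consecutive endpoints of these geodesics by $k$ further walls, we get a table $D_h$ depending continuously on $h$.

The further walls stay at bounded distance from $0$ as $r\to\infty$. For a pair involving one of them the hyperbolic cosine of the distance is $O(e^{r/2})$, while $g$ has order $e^r$. By Lemma~\ref{edges} these walls do not occur in the Mather set when $r$ is large.

We have $\norm{A_a}_2=e^{d_a}$, and $e^{-d_a}A_a$ tends, up to sign, to a nilpotent matrix with image and kernel $\zeta_a$. So, for large $r$ and $b\ne a$, the matrix $A_a$ maps a small fixed cone around $\zeta_b$ into one around $\zeta_a$, and stretches its vectors by at least $ce^{d_a}$. Consequently, if $\mu$ has frequency vector $y\in\Rbb^k$ and is carried by sequences with distinct consecutive letters, then
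\[
r+\angles{h,y}-C\le\lambda(\mu)\le r+\angles{h,y},
\]
with $C$ depending only on $k$. Comparison with the trajectories of period $2$ gives
\[
\angles{h,y}\ge\max_{a\ne b}\frac{h_a+h_b}2-C\quad\text{for all $y\in O(D_h)$}.
\]
The vectors with two entries $1/2$ and the others $0$ span a polytope having $x$ in its relative interior. The above maximum is therefore at least $\angles{h,x}+\delta\norm h_2$, for some $\delta>0$ depending on $x$. We take $R>C/\delta$ and obtain
\begin{equation}\label{outward}
\angles{h,y-x}>0\quad\text{for all $h\in\partial H$ and $y\in O(D_h)$}.
\end{equation}

Let $\Pi$ be the nearest-point projection onto $H$. The set-valued map $(h,y)\mapsto\set{\Pi(h+x-y)}\times O(D_h)$, on the product of $H$ and the probability simplex, has closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point $(h,y)$. If $h\in\partial H$, then $x-y$ is a nonnegative multiple of $h$, against~\eqref{outward}. So $h$ is interior and $x=y\in O(D_h)$. Theorem~\ref{structure} concludes the proof.
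\end{proof}

The \newword{Rauzy gasket} is the set of probability vectors $v\in\Rbb^3$ from which one can forever subtract the two smaller entries from the largest without producing a negative entry. The \newword{Arnoux-Rauzy map} of $v$ cuts the circle into arcs of lengths $v_0,v_1,v_2$, exchanges the two halves of each arc, and rotates by $1/2$~\cite{arnouxrauzy}. It is minimal if and only if $v$ is in the gasket and is \newword{totally irrational}, that is, has entries linearly independent over $\Qbb$~\cite[Proposition~3.1]{dhs}.

\begin{theorem}\label{gasket}
Let $v$ be a totally irrational point of the Rauzy gasket, and let $x_a=(1-v_a)/2$. There is an exceptional ideal hexagon whose Mather set is $X_x$.
\end{theorem}
\begin{proof}
The vector $x$ is a totally irrational probability vector with entries in $(0,1/2)$. By Theorem~\ref{realization} and Lemma~\ref{hull}, it suffices to show that $T_x$ has no periodic interval. For this we recall from~\cite{bdfi}, \cite{hubertparis} the link between $T_x^2$ and the Arnoux-Rauzy map. Let $a,b,c$ be the three letters in cyclic order. The final part of $J_a$, of length $v_c/2$, is sent by $T_x$ into $J_b$, and is translated by $T_x^2$ by $x_a+x_b=(1+v_c)/2$. The initial part of $J_b$, of the same length, is sent into $J_a$ and is translated by the opposite amount, which is $(1-v_c)/2$ modulo $1$. So $T_x^2$ is the Arnoux-Rauzy map of $v$ up to a change of origin, and is minimal.
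\end{proof}

One may take $v=(\gamma^{-1},\gamma^{-2},\gamma^{-3})$, with $\gamma^3=\gamma^2+\gamma+1$ the tribonacci constant. The letter frequencies of the image of a sturmian sequence under a substitution or a block code span a $\Qbb$-vector space of dimension at most $2$. Hence the Mather sets in Theorem~\ref{gasket} are not obtained in this way. Sturmian sequences do occur, and already for pentagons.

\begin{lemma}\label{lower}
For $m\ge5$, the set $\Ecal_m$ is uncountable and has Hausdorff dimension at least $m-4$.
\end{lemma}
\begin{proof}
In the upper halfplane, for $L$ large and $\abs s\le1/5$, let $D_s$ have vertices
\[
-L,\ -1,\ s,\ 1,\ \sqrt L,\ 2\sqrt L,\ \ldots,\ (m-5)\sqrt L,\ L,
\]
the multiples of $\sqrt L$ being absent if $m=5$. Let $a,c,b$ label the walls with endpoints $\set{-1,s}$, $\set{s,1}$, $\set{L,-L}$, respectively. Then
\[
g_{ab}=\frac{L^2+s}{L(1+s)},\qquad g_{bc}=\frac{L^2-s}{L(1-s)},\qquad g_{ac}=1.
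\]
These three walls are at distance $\frac12\log L+O(1)$ from $i\sqrt L$, and all others are at bounded distance from it. So $g\ge L$, while for every pair other than $\set{a,b}$ and $\set{b,c}$ the hyperbolic cosine of the distance is $O(\sqrt L)$. By Lemma~\ref{edges}, every second letter of a sequence in $X$ is $b$, and the others are $a$ or $c$. Thus $O(D_s)$ lies on the segment
\[
x_a=\tfrac12-t,\quad x_c=t,\quad x_b=\tfrac12,\qquad 0\le t\le\tfrac12.
\]
The same lemma excludes $c$ when $s=-1/5$, and $a$ when $s=1/5$. Since $O(D_s)$ is an interval and has closed graph in $s$, every value of $t$ is attained for some $s$.

On $J_b$ the map $T_x^2$ is the rotation by $-t$ modulo $1/2$. If $t$ is irrational, Lemma~\ref{hull} shows that the corresponding $D_s$ is exceptional, with a Mather set that determines $t$. This gives uncountably many exceptional tables.

Finally, keep $-1,1,L$ fixed, and use $s$ and the other $m-4$ vertices as coordinates on $\Pcal_m$. Each use of Lemma~\ref{edges} above rests on a strict inequality, so the argument survives small changes of these $m-4$ vertices. Hence a coordinate projection of $\Ecal_m$ contains an open subset of $\Rbb^{m-4}$.
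\end{proof}

\begin{example}
For $m=5$ the value $L=10$ suffices. Indeed $\sqrt{g^2-1}-1>8.9$, the pairs other than $\set{a,b}$ and $\set{b,c}$ have $\cosh$-distance less than $5$, and the smaller of $g_{ab},g_{bc}$ is $8.35$ at $s=\pm1/5$. So the pentagon with vertices $-10,-1,s,1,10$ violates the finiteness conjecture for uncountably many $s\in[-1/5,1/5]$.
\end{example}

\section{The dimension of the exceptional set}\label{generic}

\begin{theorem}\label{dimension}
The sets $\Ecal_3$ and $\Ecal_4$ are empty. For $m\ge5$, the set $\Ecal_m$ is uncountable and has Hausdorff dimension $m-4=\dim\Pcal_m-1$. In particular, almost every table has a periodic trajectory of maximal mean free path.
\end{theorem}

By Example~\ref{regular} and Lemma~\ref{lower}, only the upper bound is left; it requires two lemmas. Fix $m\ge5$ and $N\ge2$. Let $\Omega_N$ be the subshift of sequences in which consecutive letters label distinct nonadjacent walls, and no word $(ab)^N$ occurs. Let $\Delta_N=\set{x\in\Delta:X_x\subseteq\Omega_N}$, and write $\lambda(x,D)$ for the value of $\lambda(\mu_x)$ on the table $D$. We denote by $\Fcal_N$ the family of functions on $\Pcal_m$
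\[
F_{x,y}(D)=\frac{\lambda(x,D)-\lambda(y,D)}{\abs{x-y}},\qquad x,y\in\Delta_N,\ x\ne y.
\]

\begin{lemma}\label{normal}
Every sequence in $\Fcal_N$ has a subsequence converging, locally uniformly with all derivatives, to a real-analytic function which is not identically zero.
\end{lemma}
\begin{proof}
If $l_a$ has endpoints $z,z'$, then $A_a$ acts on $S^1$ by
\[
r_a(\zeta)=\frac{(z+z')\zeta-2zz'}{2\zeta-z-z'},\qquad\text{with}\quad
\abs{r_a'(\zeta)}=\frac{\abs{z-z'}^2}{\abs{2\zeta-z-z'}^2}.
\]
As the origin is interior to $D$, the arc $I_a$ is shorter than a half circle, and $\abs{r_a'}<1$ on $S^1\setminus I_a$. So $r_a$ contracts uniformly the arcs not adjacent to $I_a$. For $\abf\in\Omega_N$, the nested arcs $r_{a_0}\cdots r_{a_{n-1}}(I_{a_n})$ thus shrink to a point $\xi(\abf)$; on $X\cap\Omega_N$ this is the point of Lemma~\ref{vectors}. Put
\begin{equation}\label{potential}
f(\abf)=-\log\abs{r'_{a_0}(\xi(S\abf))}=2\log\frac{\norm{A_{a_0}v}_2}{\norm v_2},\qquad 0\ne v\in\xi(S\abf).
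\end{equation}
For ergodic $\mu$ on $\Omega_N$, the number $\int f\,d\mu$ is twice a Lyapunov exponent, and hence equals $\pm\lambda(\mu)$. It is positive, so $\int f\,d\mu=\lambda(\mu)$. By ergodic decomposition this holds for all invariant $\mu$ on $\Omega_N$.

Let now the arguments of the vertices vary in a small complex neighborhood of their values for a given table. There are thin complex neighborhoods $U_a$ of the arcs $I_a$ such that, for distinct nonadjacent $a,b$, the map $r_a$ sends $U_b$ into $U_a$ with derivative bounded by a constant less than $1$. Hence $\xi(\abf)$ is holomorphic in the parameters. For real parameters $\abs{r'_a(\zeta)}$ agrees on $S^1$ with the holomorphic expression $-\zeta r'_a(\zeta)/r_a(\zeta)$. So $f(\abf)$ extends holomorphically too, with a bound $\var_nf\le K\theta^n$, $\theta<1$, uniform in the parameters. By Lemma~\ref{parameters}(i), the functions in $\Fcal_N$ have uniformly bounded holomorphic extensions to this neighborhood. Montel's theorem and a diagonal argument give the convergent subsequence.

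It remains to exclude the zero limit. Given $a$, split a vertex of the regular $(m-1)$-gon centered at $0$ into two points at euclidean distance $\varepsilon$. Label the resulting table $D_{a,\varepsilon}$ so that the new wall is $l_a$. For distinct nonadjacent $b,c$ we have $\abs{r'_b}\le1$ on $I_c$. Unless $\set{b,c}=\set{a-1,a+1}$, the bound can be replaced by a constant less than $1$ and independent of $\varepsilon$. Sequences in $\Omega_N$ alternate between $a-1$ and $a+1$ for fewer than $2N$ consecutive letters. Therefore $\var_n\xi$ decays exponentially, uniformly in small $\varepsilon$.

The formula for $\abs{r'_b}$ now shows that $f$ is the sum of $2\log(1/\varepsilon)$ times the indicator of $\set{a_0=a}$, and a function with $\var_n\le K\theta^n$, where $K$ and $\theta<1$ do not depend on $\varepsilon$. By Lemma~\ref{parameters}(i),
\[
F_{x,y}(D_{a,\varepsilon})=2\log(1/\varepsilon)\,\frac{x_a-y_a}{\abs{x-y}}+O(1),
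\]
uniformly in $x,y,\varepsilon$. For a fixed small $\varepsilon$, every $F\in\Fcal_N$ thus satisfies $\max_a\abs{F(D_{a,\varepsilon})}\ge1$, and so does every limit.
\end{proof}

\begin{lemma}\label{sublevel}
Let $K$ be a compact subset of a coordinate chart of $\Pcal_m$, let $d=m-3$, and let $0<\delta<1$. There are $C,c>0$ such that, for all $F\in\Fcal_N$ and $0<\eta<c$, the set $\set{D\in K:\abs{F(D)}\le\eta}$ has $(d-1+2\delta)$-dimensional Hausdorff content at most $C\eta^c$.
\end{lemma}
\begin{proof}
By Lemma~\ref{normal} and the connectedness of $\Pcal_m$, the closure of $\Fcal_N$ is compact and none of its elements has a zero of infinite order. Hence there are $\kappa>0$ and finitely many triples $(U,v,q)$, each made of a ball, a unit vector and an integer $q\ge0$, with the following property. For all $F\in\Fcal_N$ and $D\in K$, one of the triples has $D\in U$ and $\abs{\partial_v^qF}\ge\kappa$ on the doubled ball $2U$. It suffices to treat one triple, and a function $F$ satisfying this inequality.

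Put $\eta_j=\eta^{\delta^j}$, with $\eta$ so small that $\eta_q<\kappa$. If $D\in U$ and $\abs{F(D)}\le\eta_0$, then for some $j<q$ the function $G=\partial_v^jF$ satisfies
\[
\abs{G(D)}\le\eta_j,\qquad\abs{\partial_vG(D)}>\eta_j^\delta.
\]
Let $Z_j$ be the set of such $D$. The derivatives of $G$ are uniformly bounded. So, for small $\eta$, the $\eta_j$-neighborhood of $Z_j$ lies in the subset of $2U$ where $\abs G\le C\eta_j$ and $\abs{\partial_vG}\ge\eta_j^\delta/2$. By Rolle's theorem, $G$ has at most $q$ intervals of monotonicity on each segment of $2U$ parallel to $v$. That subset therefore meets each such segment in measure at most $C\eta_j^{1-\delta}$, and has volume at most $C\eta_j^{1-\delta}$. It follows that $Z_j$ is covered by $C\eta_j^{1-\delta-d}$ balls of radius $\eta_j$, and has content at most $C\eta_j^\delta\le C\eta^{\delta^q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
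Let $D$ be exceptional. Its Mather set is compact and has no point of period $2$, so by Lemma~\ref{edges} it lies in some $\Omega_N$. By Theorem~\ref{structure} we have $X=X_x$, and $x\notin\Qbb^m$ by Lemma~\ref{parameters}(iii).

For $n\ge2N$ the $n$-cell of $x$ thus has positive dimension, and its closure has two distinct vertices $y,z$. By Cramer's rule the vertices of the $n$-cells are rational points with denominators at most $n^C$. After increasing $C$, which depends only on $m$, there are at most $n^C$ possible pairs $(y,z)$, and $\abs{y-z}\ge n^{-C}$. By Lemma~\ref{parameters}(ii), all words of length $n$ of $X_y$ and $X_z$ occur in $X$. In particular $y,z\in\Delta_N$.

Let $f^*$ be defined by the last expression in~\eqref{potential}, with the extremal norm of $D$ in place of the euclidean one. It differs from $f$ by a coboundary and is at most $M$. It equals $M$ on $X$ by~\eqref{equiv}. Since norms are Lipschitz, $\var_nf^*\le C_D\theta_D^n$ for some $C_D$ and $\theta_D<1$. Consequently
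\begin{equation}\label{close}
M-C_D\theta_D^n\le\lambda(y,D),\,\lambda(z,D)\le M,
\end{equation}
and $\abs{F_{y,z}(D)}\le e^{-\sqrt n}$ for all large $n$.

Fix $N$, $K$, $\delta$ as in Lemma~\ref{sublevel}. Let $E_n$ be the set of $D\in K$ such that $\abs{F_{y,z}(D)}\le e^{-\sqrt n}$ for two distinct vertices $y,z\in\Delta_N$ of $n$-cells. Its $(m-4+2\delta)$-dimensional content is at most $Cn^Ce^{-c\sqrt n}$, which tends to $0$. So each set $\bigcap_{n\ge n_0}E_n$ has dimension at most $m-4+2\delta$, for every $\delta$. We have shown that countably many such sets cover $\Ecal_m$, and the theorem follows.
\end{proof}

\begin{remark}
Let $D$ be any table with $m\ge4$. As $X$ has at most $mn$ words of length $n$, there is a sequence of period at most $mn$ all of whose words of length $n$ occur in $X$. The argument for~\eqref{close} applies to it. Hence the trajectories of period at most $n$ approximate $M$ with an error $O(e^{-cn})$. For general finite sets of matrices, Morris~\cite{morrisrapid} obtained an error smaller than any power of $1/n$.
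\end{remark}

\section{Unimodular tables}\label{arith}

By~\cite[Theorem~5.5]{panti}, a table is unimodular when its vertices are rational points of $S^1$ and the primitive pythagorean triples of any two consecutive vertices have Lorentz product $-1$ or $-2$. We identify $\Rbb^2$ with $\Cbb$. A \newword{Farey edge} is a geodesic whose endpoints are spanned by $u,v\in\Zbb[i]$ with $[u,v]=1$; these edges bound the triangles of the Farey tessellation. The triple attached to $u=p+qi$ is $(2pq,p^2-q^2,p^2+q^2)$, halved if $p$ and $q$ are both odd. Before halving, the triples of $u$ and $v$ have Lorentz product $-2[u,v]^2$, and for a Farey edge at most one of them is halved. Thus every table bounded by Farey edges is unimodular.

We will use two elementary facts. The hyperbolic cosine of the distance from $0$ to the Farey edge $\set{u,v}$ is $\abs u\abs v$. Multiplication of $\Cbb$ by a number of argument $\varphi$ acts on the disk as a rotation through the angle $2\varphi$.

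\begin{theorem}\label{unimodular}
For every $j\ge2$ there is a unimodular table whose Mather set is a single periodic orbit, of minimal period $2j$.
\end{theorem}
\begin{proof}
We build a chain of $j+1$ walls, each at the maximal distance from the next, and show that the ball does best by running through the whole chain and back.

\smallskip\noindent\emph{Step 1: the chain.}
Let $\beta=2n+i$, $\alpha=i(2n+2+i)$ and $\zeta=\alpha/\beta$. Then $2\arg\zeta=\pi-\varepsilon$ with $\varepsilon>0$, and we fix $n$ so large that $j\varepsilon<1$ and $1<\abs\zeta^{2j}<1.05$. The number $\gamma=(\alpha\beta)^j$ is coprime to its conjugate. Indeed $\alpha$ and $\beta$ have odd norm, and each of $2n+i$, $2n+2+i$ differs from the conjugate of either by $2i$ or $\pm2+2i$. So $\im(\bar\gamma w)=1$ for some $w\in\Zbb[i]$. The numbers $u=\beta^j$ and $v=w\bar\alpha^j$ then satisfy
\[
\im(\bar uv)=1,\qquad\beta^j\mid u,\qquad\bar\alpha^j\mid v.
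\]
These properties persist if we replace $(u,v)$ with $(u+3he,v+2he)$, where $e=\abs\gamma^2(2u-3v)$ and $h\in\Zbb$. We do so, and let $h\to\infty$. Then $u/v\to3/2$ and $R=\abs u\abs v\to\infty$.

For $0\le a\le j$, put $u_a=u\zeta^a$ and $v_a=v\bar\zeta^{-a}$. These are gaussian integers with $\bar u_av_a=\bar uv$, so they span a Farey edge $L_a$. It is the image of $L_0$ under the rotation through $a(\pi-\varepsilon)$. For large $h$ we have $1.4<\abs{u_a}/\abs{v_a}<1.6$.

\smallskip\noindent\emph{Step 2: the table.}
Drop the perpendicular from $0$ to each $L_a$, and omit its foot. Let $D$ be the union of the closed Farey triangles meeting these segments. It is a unimodular table. Since the edges $L_a$ are distinct and equidistant from $0$, they are all walls of $D$; we label them $0,\ldots,j$, although this is not their cyclic order.

The last triangle before $L_a$ has vertices $u_a$, $v_a$, $u_a-v_a$. In moving away from $0$ each new Farey vertex is longer than the preceding ones, so the earlier triangles have vertices of length at most $\abs{v_a}$. Both $\abs{v_a}^2$ and $\abs{u_a}\abs{u_a-v_a}$ are less than $3R/4$ for large $h$. Thus all other walls have $\cosh$-distance at most $3R/4$ from $0$, and at most $3R^2/2$ from any wall. On the other hand, for distinct walls of the chain,
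\[
g_{ab}=R^2\bigl(1-\cos((a-b)(\pi-\varepsilon))\bigr)-1.
\]
The coefficient of $R^2$ is $1+\cos\varepsilon>3/2$ if $\abs{a-b}=1$, and is strictly smaller otherwise. By Lemma~\ref{edges}, for large $h$ the Mather set lies in the subshift $\Omega$ of walks on $\set{0,\ldots,j}$ with steps $\pm1$.

\smallskip\noindent\emph{Step 3: the mean free path on $\Omega$.}
Let $\ell=d(L_a,L_{a+1})$, and let $\sigma$ be the distance along $L_a$ between the feet of its common perpendiculars with $L_{a-1}$ and $L_{a+1}$. Neither depends on $a$, and $\sigma>0$ because $L_{a-1}\ne L_{a+1}$. Put $\theta=e^{-\ell}$ and $\tau=\tanh(\sigma/2)$; note that $\theta\to0$ as $h\to\infty$.

Given $\abf\in\Omega$, follow the common perpendiculars from wall to wall, sliding along each wall from one foot to the next, and unfold this path. It consists of segments of length $\ell$, separated by sidesteps at right angles of length $0$ or $\sigma$. Hence, up to bounded factors on the left and right, $P_n(\abf)$ is the product over $0\le i<n$ of the matrices
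\[
\frac{e^{\ell/2}}{\sqrt{1-\tau_i^2}}\begin{pmatrix}1&\tau_i\\ \theta\tau_i&\theta\end{pmatrix}.
\]
Here $\tau_i=0$ if $a_{i-1}=a_{i+1}$, and $\tau_i=\pm\tau$ otherwise. The sign can be taken to depend only on $a_{i-1}a_ia_{i+1}$, since the orientation of the unfolded table alternates with the parity of $a_i$.

The displayed matrix, without its scalar, sends $(1,z)$ to $(1+\tau_iz)(1,\psi_i(z))$, where $\psi_i(z)=\theta(\tau_i+z)/(1+\tau_iz)$. For $\theta\le1/8$, each $\psi_i$ preserves $[-2\theta\tau,2\theta\tau]$ and has derivative at most $1/2$ there. Let $z(\abf)=\lim_n\psi_2\psi_3\cdots\psi_n(0)$ and $\phi(\abf)=2\log(1+\tau_1z(\abf))$. Then $\var_n\phi\le C\theta\tau^22^{-n}$, and for every invariant $\mu$ on $\Omega$
\begin{equation}\label{expansion}
\lambda(\mu)=\ell+\kappa\bigl(1-t(\mu)\bigr)+\int\phi\,d\mu,
\end{equation}
where $\kappa=-\log(1-\tau^2)\ge\tau^2$, and $t(\mu)=\mu\set{a_0=a_2}$ is the frequency of turns.

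\smallskip\noindent\emph{Step 4: the maximum.}
A walk makes at most $j$ steps between two turns. So $t(\mu)\ge1/j$, with equality only for the measure $\mu^0$ on the periodic walk $0\,1\ldots j\ldots2\,1$. By~\eqref{expansion}, maximizing measures satisfy $t(\mu)\le1/j+O(\theta)$.

The cyclic order of $L_0,\ldots,L_j$ does not depend on $h$, so neither does the family of maps $T_x$ on these $j+1$ letters. Let $x^0$ be a limit point, as $h\to\infty$, of vectors in $O(D)$. By Theorem~\ref{structure} and the continuity of $x\mapsto\mu_x$, we have $\mu_{x^0}=\mu^0$. By Lemma~\ref{parameters}(ii), the set of $x$ with $X_x\subseteq\Omega$ is a finite union of polytopes, on each of which $t(\mu_x)$ is affine. As $t(\mu_x)$ equals $1/j$ only at $x^0$, we get $t(\mu_x)-1/j\ge c\abs{x-x^0}$ on this set. Lemma~\ref{parameters}(i) and~\eqref{expansion} now give
\[
\lambda(\mu_x)-\lambda(\mu^0)\le(-c+C\theta)\,\tau^2\abs{x-x^0},
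\]
with $c$ and $C$ independent of $h$. For large $h$ this forces $O(D)=\set{x^0}$, and $X$ is the support of $\mu^0$.
\end{proof}

\begin{remark}
On a unimodular table the numbers $g_{ab}$ are integers. For $m\ge4$, Lemma~\ref{edges} then leaves only the transitions with $g_{ab}\in\set{g-1,g}$, and the proof above shows that these can form arbitrarily long chains. By Theorem~\ref{structure}, Panti's question amounts to asking whether, for such a table, some $T_x$ with $x\in O(D)$ must have a periodic interval. Theorem~\ref{dimension} gives no information on a prescribed countable set of tables, and we have not been able to decide this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{arnouxrauzy}
P.~Arnoux and G.~Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$}, Bull. Soc. Math. France 119 (1991), 199--215.

\bibitem{bdfi}
P.~Baird-Smith, D.~Davis, E.~Fromm, and S.~Iyer, \emph{Tiling billiards on triangle tilings, and interval exchange transformations}, arXiv:1809.07876.

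\bibitem{bergerwang}
M.~A. Berger and Y.~Wang, \emph{Bounded semigroups of matrices}, Linear Algebra Appl. 166 (1992), 21--27.

\bibitem{bochilaskawiec}
J.~Bochi and P.~Laskawiec, \emph{Spectrum maximizing products are not generically unique}, arXiv:2301.12574.

\bibitem{bochirams}
J.~Bochi and M.~Rams, \emph{The entropy of Lyapunov-optimizing measures of some matrix cocycles}, J. Mod. Dyn. 10 (2016), 255--286.

\bibitem{bouschmairesse}
T.~Bousch and J.~Mairesse, \emph{Asymptotic height optimization for topical IFS, Tetris heaps, and the finiteness conjecture}, J. Amer. Math. Soc. 15 (2002), 77--111.

\bibitem{dez}
A.~De~Luca, M.~Edson, and L.~Q. Zamboni, \emph{Extremal values of semi-regular continuants and codings of interval exchange transformations}, arXiv:2105.00496.

\bibitem{dhs}
I.~Dynnikov, P.~Hubert, and A.~Skripchenko, \emph{Dynamical systems around the Rauzy gasket and their ergodic properties}, arXiv:2011.15043.

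\bibitem{hmst}
K.~G. Hare, I.~D. Morris, N.~Sidorov, and J.~Theys, \emph{An explicit counterexample to the Lagarias-Wang finiteness conjecture}, Adv. Math. 226 (2011), 4667--4701.

\bibitem{hubertparis}
P.~Hubert and O.~Paris-Romaskevich, \emph{Triangle tiling billiards and the exceptional family of their escaping trajectories: circumcenters and Rauzy gasket}, arXiv:1804.00181.

\bibitem{jenkinsonpollicott}
O.~Jenkinson and M.~Pollicott, \emph{Joint spectral radius, Sturmian measures, and the finiteness conjecture}, arXiv:1501.03419.

\bibitem{jungers}
R.~Jungers, \emph{The joint spectral radius}, Lecture Notes in Control and Information Sciences 385, Springer, 2009.

\bibitem{lagariaswang}
J.~C. Lagarias and Y.~Wang, \emph{The finiteness conjecture for the generalized spectral radius of a set of matrices}, Linear Algebra Appl. 214 (1995), 17--42.

\bibitem{laskawiec}
P.~Laskawiec, \emph{Partial classification of spectrum maximizing products for pairs of $2\times2$ matrices}, arXiv:2406.16680.

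\bibitem{maesumi}
M.~Maesumi, \emph{Optimal norms and the computation of joint spectral radius of matrices}, Linear Algebra Appl. 428 (2008), 2324--2338.

\bibitem{morrisrapid}
I.~D. Morris, \emph{A rapidly-converging lower bound for the joint spectral radius via multiplicative ergodic theory}, Adv. Math. 225 (2010), 3425--3445.

\bibitem{morrismather}
I.~D. Morris, \emph{Mather sets for sequences of matrices and applications to the study of joint spectral radii}, Proc. Lond. Math. Soc. 107 (2013), 121--150.

\bibitem{morrissidorov}
I.~D. Morris and N.~Sidorov, \emph{On a devil's staircase associated to the joint spectral radii of a family of pairs of matrices}, J. Eur. Math. Soc. 15 (2013), 1747--1782.

\bibitem{nogueira}
A.~Nogueira, \emph{Almost all interval exchange transformations with flips are nonergodic}, Ergodic Theory Dynam. Systems 9 (1989), 515--525.

\bibitem{oregonreyes}
E.~Oreg\'on-Reyes, \emph{Properties of sets of isometries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 12 (2018), 889--910.

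\bibitem{panti}
G.~Panti, \emph{Billiards on pythagorean triples and their Minkowski functions}, arXiv:1902.00414.

\bibitem{pantisclosa}
G.~Panti and D.~Sclosa, \emph{The finiteness conjecture holds in $(\SL_2\Zbb_{\ge0})^2$}, arXiv:2006.16899.

\bibitem{thurston}
W.~P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
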